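\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CV}{\mathcal V}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\GS}{\mathfrak S}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\op}{Op}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\begin{document}

\title[Energy cost of entanglement extraction]
{The energy cost of entanglement extraction for free fermions:
one copy vs many copies}
\author{Claude}
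\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the entanglement of a system of free fermions can be lowered
by raising its energy. Consider any quadratic Hamiltonian whose coupling across
a cut has rank $r$. We show that the least entanglement among all states,
Gaussian or not, with excitation energy at most $rT$ is one half of the mutual
information of the Gibbs state at temperature $T$, up to an error $Cr$ with an
absolute constant $C$. For the critical Ising and XX chains of length $2L$ and
central charge $c$, extracting $m$ nats of entanglement per copy from many
copies of the ground state costs energy of exact order $L^{-1}e^{6m/c}$ per
copy. This is the exponent predicted by B\'eny, Chubb, Farrelly and Osborne.
For exact extraction from one copy the exponent is twice as large. For the
Fermi gas in $\R^d$ we obtain a two-parameter Widom formula for the least
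entanglement at a given energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be the Hamiltonian of a quantum system made of two parts, and let
$\CE(\rho)$ be the mean energy of a state $\rho$, counted from the ground state
energy. Our subject is the function
\begin{equation}\label{smin:eq}
S_{\min}(\e)=\inf\{S(\psi):\ \psi\ \text{is pure},\ \CE(\psi)\le\e\},
\end{equation}
where $S(\psi)$ is the entanglement entropy. All logarithms are natural.

The function \eqref{smin:eq} arises in the following problem of C.~B\'eny,
C.T.~Chubb, T.~Farrelly and T.J.~Osborne \cite{BCFO}. Two parties share the
ground state. Using local operations and classical communication (LOCC), they
move an amount $m$ of entanglement into external registers. The system is left
less entangled, and hence excited. What is the least possible energy cost? A
scaling argument in \cite{BCFO} predicts that for a critical one-dimensional
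system of central charge $c$
\begin{equation}\label{pred:eq}
\text{energy cost}\ \propto\ e^{6m/c}.
\end{equation}
The same paper studies \eqref{smin:eq} numerically for the Ising and Heisenberg
chains. The obstacle to a proof is that the protocol and the final state are
arbitrary. Even when $H$ is quadratic, they need not be Gaussian.

Much is known about the two ends of the curve \eqref{smin:eq}. The value
$S_{\min}(0)$ is the ground state entropy. For one half of a critical chain of
length $2L$ it behaves as $\frac c6\log L$, see \cite{CC}. For a region of size
$\alpha$ in the free Fermi gas it is given by the Widom formula
$w\alpha^{d-1}\log\alpha$, see \cite{GK, LSS14}. The energy at which $S_{\min}$
vanishes is the entanglement gap of \cite{DDB}. Between these ends, the closest
work known to us is that of L.~Hackl and R.H.~Jonsson \cite{HJ}. For quadratic
Hamiltonians they found the optimal cost of swapping out one pair of modes. We
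also mention upper bounds on the entanglement of low-energy states \cite{GA},
and energy bounds for changes of entropy in conformal field theory that rest on
the quantum null energy condition \cite{KD}.

Here we determine \eqref{smin:eq} for free fermions. Let $\CI(T)$ be the mutual
information of the two parts in the Gibbs state at temperature $T$, and let $r$
be the rank of the coupling between them. Theorems \ref{main:thm} and
\ref{rank:thm} state that
\begin{equation}\label{intro:eq}
\bigl|S_{\min}(rT)-\tfrac12\CI(T)\bigr|\le Cr,\qquad T>0,
\end{equation}
with an absolute constant $C$. No translation invariance, spectral gap or bound
on the couplings is assumed. The lower bound also holds for the distillable
entanglement of mixed states.

For the critical Ising and XX chains we then find the cost $\Delta_\infty(m)$
per copy of extraction from many copies, and the cost $\Delta_1(m)$ of exact
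extraction from one copy. In the ranges of $m$ specified in Theorem
\ref{chain:thm},
\[
\Delta_\infty(m)\asymp L^{-1}e^{6m/c},\qquad
\Delta_1(m)=L^{-1+o(1)}e^{12m/c}.
\]
Thus \eqref{pred:eq} is correct for many copies. For one copy, which is the
primary setting of \cite{BCFO}, the exponent has to be doubled. This is
consistent with the fact, found in \cite{OLEC} and recalled in \cite{BCFO},
that only half of the entropy can be extracted exactly from one copy even when
energy is free. Interacting models, such as the Heisenberg chain, are not
covered by our method.

In the Fermi gas the coupling has infinite rank, but \eqref{intro:eq} remains
true for $T\le1$ with $r=\alpha^{d-1}$. Combined with A.V.~Sobolev's
asymptotics for $\CI(T)$, see \cite{Sob17}, it gives the Widom formula of
Theorem \ref{gas:thm}.

The proof rests on the following picture. Up to an error of order $r$, the
correlations of the Gibbs state across the cut are carried by a subsystem which
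is almost pure. A state of energy $O(rT)$ cannot disturb this subsystem much,
whereas everything else can be disentangled at the cost $O(rT)$. For the Fermi
gas the logarithmic term of $\CI(T)$ is known to come from a boundary layer of
width $1/T$, see \cite{Sob17}. A spatial layer is not almost pure, however,
since it is strongly entangled through its outer edge. We construct the
subsystem by operator-theoretic means instead.

There are two technical ingredients. The first one is the splitting Lemma
\ref{split:lem}, which produces both this subsystem and the optimal trial
state. It uses the estimates of \cite{Sob14} for non-smooth functions of
operators. The second one is a comparison with the energy, see Section
\ref{lower:sect}, whose error does not grow with the number of scales involved.

Section \ref{main:sect} contains the definitions and the general theorems, and
Section \ref{appl:sect} states the applications. The splitting lemma and its
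first consequences are given in Section \ref{split:sect}. The general theorems
are proved in Sections \ref{lower:sect} and \ref{upper:sect}, and the
applications in Sections \ref{chain:sect} and \ref{gas:sect}.

The notation $X\lesssim Y$ stands for $X\le CY$ with a constant that does not
depend on the parameters of the problem, and $X\asymp Y$ stands for
$X\lesssim Y\lesssim X$.

\section{Preliminaries. Main result}\label{main:sect}

\subsection{Schatten--von Neumann classes}
We write $\|X\|_q^q=\sum_js_j(X)^q$, where $s_j(X)$ are the singular values,
and denote by $\GS_q$ the corresponding ideal. For $q\le1$ the functional
$\|\cdot\|_q^q$ is subadditive. If $f$ is Lipschitz and $f(0)=0$, then Mirsky's
inequality gives
\begin{equation}\label{mirsky:eq}
|\tr f(|X|)-\tr f(|Y|)|\le \operatorname{Lip}(f)\,\|X-Y\|_1 .
\end{equation}
For this and the other classical trace inequalities used below see \cite{Bh}.
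The next fact is the case $\gamma=1/2$, $\sigma=1/3$ of
\cite[Theorem 2.4]{Sob14}.

\begin{prop}\label{holder:prop}
Let $f$ be continuous, compactly supported and smooth away from $0$, with
$|f^{(k)}(t)|\le C_k|t|^{1/2-k}$ for all $k\ge0$. Let $0<q\le1$. Then for all
bounded self-adjoint $X,Y$ and all $Z$ with $\|Z\|\le1$,
\[
\|f(X)Z-Zf(Y)\|_q^q\le C_{f,q}\|XZ-ZY\|_{q/3}^{q/3}.
\]
\end{prop}

We apply it to operators whose norms are bounded by absolute constants, so the
support condition plays no role. Real spaces are complexified when needed.

\subsection{States and entropies}
Let $\CV=\CA\oplus\CB$ be a real Hilbert space, and let $P$ be the projection
onto $\CA$. The observables are generated by self-adjoint elements $\gamma(v)$,
linear in $v\in\CV$, with $\gamma(v)^2=\|v\|^2$. The one-particle Hamiltonian
is a skew-adjoint operator $K=J|K|$, where $J=-J^*=-J^{-1}$ commutes with $|K|$.
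We treat two cases.

\textbf{(F)} The spaces $\CA,\CB$ have finite even dimensions, and
$H=-\frac i4\sum_{j,k}K_{jk}\gamma(e_j)\gamma(e_k)$ in an orthonormal basis
$\{e_j\}$. On $\ker K$ the operator $J$ is chosen arbitrarily.

\textbf{(G)} The space $\CV$ is the complex space $L^2(\R^d)$ regarded as a
real one, $P$ is the indicator of a bounded open set, and $K=i\op(h-\mu)$. Here
$\op(b)=b(-i\nabla)$, the function $h$ is continuous and tends to $+\infty$ at
infinity, and the set $\{h=\mu\}$ has measure zero.

Traces and singular values of operators on $\CV$ are always taken over $\R$.

In the case (F) the observables act on the product of Fock spaces
$\CF(\CA)\otimes\CF(\CB)$ by
\begin{equation}\label{jw:eq}
\gamma(a+b)=\gamma(a)\otimes I+\Theta\otimes\gamma(b),
\end{equation}
where $\Theta$ is the parity operator. Entanglement refers to this tensor
product. In the case (G) we consider states whose restriction to $\CA$ is given
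by a density matrix on $\CF(\CA)$. The GNS representation of such a state again
has the form \eqref{jw:eq}, with $\CF(\CB)$ replaced by another Hilbert space.
For a pure state $\psi$ we denote by $S(\psi)$ the von Neumann entropy of its
density matrix on $\CF(\CA)$, and by $\lambda(\psi)$ the largest eigenvalue of
that matrix. Thus $\sqrt{\lambda(\psi)}$ is the largest overlap of $\psi$ with
a unit product vector.

The covariance $\G_\rho$ of a state $\rho$ is defined by
$\langle u,\G_\rho v\rangle=\frac i2\rho([\gamma(u),\gamma(v)])$. It is a
skew-adjoint contraction. Put
\[
D=\G_\rho-J,\qquad N=I+\tfrac12(J\G_\rho+\G_\rho J).
\]
Then
\begin{equation}\label{N:eq}
(I-\G_\rho^*\G_\rho)+D^*D=2N,\qquad 0\le N\le2I .
\end{equation}
The excitation energy is
\begin{equation}\label{energy:eq}
\CE(\rho)=\tfrac14\bigl\|N^{1/2}|K|^{1/2}\bigr\|_2^2 .
\end{equation}
In the case (F) it equals $\rho(H)-E_0$, where $E_0$ is the lowest eigenvalue
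of $H$. In the case (G) it is the usual energy relative to the Fermi sea, see
\cite{FLLS}.

Let $\eta(p)=-p\log p-(1-p)\log(1-p)$. Define continuous functions on $[0,1]$
by
\[
g(\sech t)=\eta\bigl((1+e^{2t})^{-1}\bigr),\quad
g_\infty(\sech t)=\log(1+e^{-2t}),\quad t\ge0,\qquad \phi(s^2)=g(s).
\]
Since $g'(\sech t)=t/\sinh t$, the function $g$ is increasing and convex, and
\begin{equation}\label{gprime:eq}
0\le g'(s)\le1,\qquad g'(s)^2\lesssim s .
\end{equation}
Both $g$ and $\phi$ extend to functions of the kind required in Proposition
\ref{holder:prop}.

The quasi-free (Gaussian) state with covariance $\G$ has entropy
$\frac12\tr\phi(I+\G^2)$, and it is pure if $\G^2=-I$. For a pure quasi-free
state $\psi$ put $G=P\G(I-P)$. Then $P+(P\G P)^2=GG^*$, and the singular values
of $G$ come in equal pairs. Let $s_j$ list one value from each pair. The state
$\psi$ has the same Schmidt coefficients as $\bigotimes_j\omega(s_j)$, where
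$\omega(s)$ is a pure two-qubit state whose reduced density matrix has the
eigenvalues $(1\pm\sqrt{1-s^2})/2$, see \cite{BR}. In particular,
\begin{equation}\label{pure:eq}
S(\psi)=\tfrac12\tr g(|G|),\qquad
-\log\lambda(\psi)=\tfrac12\tr g_\infty(|G|).
\end{equation}

Let $\CA_0\subset\CA$ and $\CB_0\subset\CB$ have finite even dimensions.
Iterating \eqref{jw:eq} in the order $\CA\ominus\CA_0$, $\CA_0$, $\CB_0$,
$\CB\ominus\CB_0$, and tracing out the two outer factors, we obtain from $\rho$
a density matrix $\rho_0$ on $\CF(\CA_0)\otimes\CF(\CB_0)$. Its covariance is
the compression of $\G_\rho$. Its coherent information is
\[
I_{\rm c}(\rho_0)=S_{\rm vN}(\tr_{\CA_0}\rho_0)-S_{\rm vN}(\rho_0),
\]
where $S_{\rm vN}$ is the von Neumann entropy. This number is a lower bound for
the distillable entanglement of $\rho$, see \cite{DW}. If $\rho=\psi$ is pure,
then $I_{\rm c}(\rho_0)\le S(\psi)$ by strong subadditivity.

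\subsection{The main result}
The Gibbs state at temperature $T$ is quasi-free, with covariance $\G_T$ given
by
\[
\G_T=J\tanh\Xi,\qquad \Xi=\frac{|K|}{2T}.
\]
We put $R_T=\sech\Xi$ and $G_T=P\G_T(I-P)$. The mutual information is
\begin{equation}\label{mi:eq}
\CI(T)=\frac12\sum_{P'\in\{P,\,I-P\}}
\tr\Bigl[\phi\bigl(P'+(P'\G_TP')^2\bigr)-P'\phi(R_T^2)P'\Bigr].
\end{equation}
In the case (F) this is the sum of the two local entropies minus the total
entropy. In the case (G) it is the quantity denoted by $\mathrm H_1$ in
\cite{LSS17, Sob17}.

Fix a number $r\ge1$. We write
\[
X\approx Y\quad\text{if}\quad
\|X-Y\|_q^q\le C_q\,r\ \ \text{for every}\ q\in(0,1].
\]
This relation is preserved under sums, adjoints and multiplication by uniformly
bounded operators.

\begin{cond}\label{loc:cond}
There is a number $T_1>0$ with the following properties.
\begin{enumerate}
\item Let $F$ be a real Schwartz function on $\R$ and $0<T\le T_1$. Then
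$[P,F(|K|/T)]\approx0$ if $F$ is even, and $[P,JF(|K|/T)]\approx0$ if $F$ is
odd.
\item $[P,\G_T]\approx0$ for $T_1/2\le T\le T_1$.
\end{enumerate}
The constants may depend on $F$ and $q$, but not on $T$.
\end{cond}

\begin{thm}\label{main:thm}
Assume Condition \ref{loc:cond}, and let $0<T\le T_1$.
\begin{enumerate}
\item There are subspaces $\CA_0\subset\CA$, $\CB_0\subset\CB$ of finite even
dimensions such that for every state $\rho$
\begin{equation}\label{lower:eq}
I_{\rm c}(\rho_0)\ge\tfrac12\CI(T)-C\bigl(r+\CE(\rho)/T\bigr).
\end{equation}
\item There is a pure quasi-free state $\psi$ with $\CE(\psi)\le rT$ and
$S(\psi)\le\frac12\CI(T)+Cr$.
\end{enumerate}
Consequently, $|S_{\min}(rT)-\frac12\CI(T)|\le 2Cr$. The constant $C$ depends
only on the constants in Condition \ref{loc:cond} for finitely many fixed $F$
and $q$.
\end{thm}

\begin{thm}\label{rank:thm}
In the case (F) let $r=\rank PK(I-P)\ge1$. Then Condition \ref{loc:cond} holds
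for every $T_1\ge\|K\|$, with constants depending only on $F$ and $q$. Hence
Theorem \ref{main:thm} holds for all $T>0$ with an absolute constant $C$.
\end{thm}

For a lattice Hamiltonian of finite range, $r$ is at most a constant multiple
of the area of the cut.

\section{Critical spin chains. The Fermi gas}\label{appl:sect}

\subsection{Spin chains}
Consider $2L$ spins, $L\ge2$, cut in the middle, with one of the Hamiltonians
\[
H=-\sum_{j=1}^{2L-1}\sigma^x_j\sigma^x_{j+1}-\sum_{j=1}^{2L}\sigma^z_j,\qquad
H=-\sum_{j=1}^{2L-1}\bigl(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\bigr).
\]
We put $c=1/2$ for the first one (the Ising chain) and $c=1$ for the second one
(the XX chain). Let $\psi_0$ be the ground state, which is unique, and let
$S_0=S(\psi_0)$.

Suppose that an LOCC protocol acts on $\psi_0$ and leaves a pair of external
registers exactly in a maximally entangled state of rank $e^m$. As in
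\cite{BCFO}, the cost $\Delta_1(m)$ is the infimum, over such protocols, of the
final excitation energy of the chain. Extracting $k$ EPR pairs corresponds to
$m=k\log2$.

Next, consider sequences of protocols that act on $n$ copies of $\psi_0$,
$n\to\infty$. We require that they leave a pair of registers, each of dimension
$e^{nm+o(n)}$, at trace distance $o(1)$ from a maximally entangled state. The
cost $\Delta_\infty(m)$ is the infimum, over such sequences, of the upper limit
of the final excitation energy per copy.

\begin{thm}\label{chain:thm}
For both chains the following holds, with absolute constants in the first two
statements.
\begin{enumerate}
\item $S_{\min}(\e)=\frac c6\log\min\{L,\e^{-1}\}+O(1)$ for $0\le\e\le1$.
\item There is a constant $m_0$ such that
$\Delta_\infty(m)\asymp L^{-1}e^{6m/c}$ for $m_0\le m\le S_0$.
\item Let $0<\theta<1$, and let $m=(\theta+o(1))\frac c{12}\log L$ as
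$L\to\infty$, with $e^m$ an integer. Then $\Delta_1(m)=L^{\theta-1+o(1)}$.
\end{enumerate}
\end{thm}

\subsection{The Fermi gas}
Let $d\ge2$, and let $\Lambda\subset\R^d$ be a bounded Lipschitz domain which
is piece-wise $C^1$. In the case (G) let $P$ be the indicator of
$\alpha\Lambda$, $\alpha\ge1$. We assume that $h$ is smooth, that
$h(\xi)\gtrsim|\xi|^{\beta_1}$ for large $\xi$, and that
$|\nabla^kh(\xi)|\le C_k(1+|\xi|)^{\beta_2}$ for $k\ge1$, with some
$\beta_1>0$ and $\beta_2\ge0$. We also assume that the Fermi sea
$\Omega=\{h<\mu\}$ is not empty and that $\nabla h\ne0$ on $\{h=\mu\}$. An
example is $h(\xi)=|\xi|^2$, $\mu>0$. With $\mathbf n_x$, $\mathbf n_\xi$
denoting the unit normals, put
\[
w=\frac1{12(2\pi)^{d-1}}\int_{\partial\Lambda}\int_{\partial\Omega}
|\mathbf n_x\cdot\mathbf n_\xi|\,dS_\xi\,dS_x .
\]

\begin{thm}\label{gas:thm}
Uniformly in $\alpha\ge1$ and $0<\e\le\alpha^{d-1}$,
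\[
S_{\min}(\e)=\tfrac12\CI(\e\alpha^{1-d})+O(\alpha^{d-1}).
\]
If $\alpha\to\infty$ and $\e\alpha^{1-d}\to0$, then
\[
S_{\min}(\e)=(w+o(1))\,\alpha^{d-1}\log\min\{\alpha,\ \alpha^{d-1}/\e\}.
\]
\end{thm}

Thus the energy needed to remove a fraction $\theta\in(0,1)$ of the ground
state entropy is $\alpha^{d-2+\theta+o(1)}$.

\section{Almost commuting operators}\label{split:sect}

\subsection{The splitting lemma}
We combine several operators into one almost unitary operator and take its
polar part, a device familiar from the theory of almost commuting matrices. In
the next lemma either the space has finite even dimension, or it is complex and
all operators are complex-linear.

\begin{lem}\label{split:lem}
Let $\G=-\G^*$ and $U,V\ge0$, with $U$ compact. Suppose that
\[
U^2+V^2-\G^2=I,\qquad UV\approx0,\qquad [U^2,\G]\approx0 .
\]
Then there is an orthogonal projection $\Pi$, of even rank or complex-linear
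respectively, such that
\begin{equation}\label{split:eq}
[\Pi,\G]\approx0,\qquad \Pi V\approx0,\qquad (I-\Pi)U\approx0 .
\end{equation}
If $U\in\GS_1$, then there is also such a projection of finite rank for which
the three operators in \eqref{split:eq} have trace norms $\lesssim r$.
\end{lem}

\begin{proof}
We have $[V^2,\G]=-[U^2,\G]$. Proposition \ref{holder:prop} with
$f(t)=|t|^{1/2}$ gives $[U,\G]\approx0$ and $[V,\G]\approx0$. Put $Y=U-V+\G$.
Then
\[
Y^*Y=I-UV-VU+[U-V,\G]\approx I .
\]
Since $U$ is compact, $Y$ is a compact perturbation of the orthogonal operator
$\G-(I+\G^2)^{1/2}$, so it has index zero. Therefore $Y=O|Y|$ with an
orthogonal operator $O$, which we take complex-linear in the complex case.
Moreover,
\[
Y-O=O(|Y|+I)^{-1}(Y^*Y-I)\approx0 .
\]
The operators $Z=(O+O^*)/2$ and $Z'=(O-O^*)/2$ commute, and $Z\approx U-V$,
$Z'\approx\G$. Since $Z^2\approx(U+V)^2$, Proposition \ref{holder:prop} gives
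$|Z|\approx U+V$. Hence the positive and negative parts of $Z$ satisfy
$Z_+\approx U$ and $Z_-\approx V$.

The spectral projection $\Pi=\mathbf 1(Z>0)$ commutes with $Z'$, and
$\Pi Z_-=(I-\Pi)Z_+=0$. This proves \eqref{split:eq}. If the space is real and
the rank is odd, remove one vector from the range of $\Pi$. This changes the
operators in \eqref{split:eq} by contractions of rank at most two.

If $U\in\GS_1$, then $Z_+\in\GS_1$. We can then use $\mathbf 1(Z>\delta)$ in
place of $\mathbf 1(Z>0)$, with $\delta>0$ so small that
$\tr Z\mathbf 1(0<Z\le\delta)\le1$.
\end{proof}

\subsection{Estimates for the Gibbs state}
From here to the end of the proof of Theorem \ref{main:thm} we assume Condition
\ref{loc:cond} and take $0<T\le T_1$.

\begin{lem}\label{gibbs:lem}
We have
\begin{equation}\label{basic:eq}
[P,R_T]\approx0,\qquad [P,\G_T]R_T\approx0,\qquad
[P,\G_{T/2}]\approx[P,\G_T],
\end{equation}
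and
\begin{equation}\label{weight:eq}
\|G_T\|_q^q\le C_q\,r\log(2T_1/T),\qquad
\tr|G_T|(I+\Xi)^{-1}\lesssim r .
\end{equation}
\end{lem}

\begin{proof}
Note that $[P,\G_T]R_T=[P,\G_TR_T]-\G_T[P,R_T]$. So \eqref{basic:eq} follows
from Condition \ref{loc:cond}(1) applied to $\sech(x/2)$,
$\tanh(x/2)\sech(x/2)$ and $\tanh x-\tanh(x/2)$. The first bound in
\eqref{weight:eq} follows by doubling $T$ until it reaches $[T_1/2,T_1]$.

We claim that
\[
\|[P,\G_T]R_{2^kT}\|_1\lesssim r(k+1),\qquad k=0,1,\dots.
\]
If $2^kT\le T_1$, replace $\G_T$ by $\G_{2^kT}$ at the cost $O(rk)$ and use
\eqref{basic:eq}. If $2^kT>T_1$, use the first bound in \eqref{weight:eq}.

Now $[P,\G_T]=G_T+G_T^*$, so that $|G_T|\le|[P,\G_T]|$. Also,
$(1+x)^{-1}\lesssim\sum_k2^{-k}\sech(2^{-k}x)$ for $x\ge0$. Therefore
$\tr|G_T|(I+\Xi)^{-1}\lesssim r\sum_k2^{-k}(k+1)$.
\end{proof}

\begin{lem}\label{layer:lem}
There are subspaces $\CA_0\subset\CA$ and $\CB_0\subset\CB$ of finite even
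dimensions whose projections $Q_\CA$, $Q_\CB$ and $Q=Q_\CA+Q_\CB$ satisfy
\begin{equation}\label{layer:eq}
\|R_TQ\|_1+\|[Q,J]\|_1+\|G_T(I-Q_\CB)\|_1+\|Q_\CA JQ_\CB-G_T\|_1\lesssim r .
\end{equation}
\end{lem}

\begin{proof}
On the space $\CA$ put $\G=P\G_TP$, $U=|G_T^*|$ and $V=|R_TP|$. Compressing the
identity $R_T^2-\G_T^2=I$ gives $U^2+V^2-\G^2=P$. By polar decomposition, $UV$
equals $G_T^*R_T=(I-P)[P,\G_T]R_T$ multiplied on both sides by contractions.
Hence $UV\approx0$. Furthermore,
\[
[U^2,\G]=-[PR_T^2P,P\G_TP]\approx-P[R_T^2,\G_T]P=0,
\]
and $U\in\GS_1$ by \eqref{weight:eq}. Lemma \ref{split:lem} gives a projection
$Q_\CA\le P$ of finite even rank with
\[
\|[Q_\CA,P\G_TP]\|_1+\|R_TQ_\CA\|_1+\|(I-Q_\CA)G_T\|_1\lesssim r .
\]
Construct $Q_\CB$ in the same way. Considering the four blocks of $\G_T$, we
get $\|[Q,\G_T]\|_1\lesssim r$ and $\|Q_\CA\G_TQ_\CB-G_T\|_1\lesssim r$. In
these two bounds $\G_T$ may be replaced by $J$, because
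$J-\G_T=Je^{-\Xi}R_T$.
\end{proof}

\begin{lem}\label{mi:lem}
$|\CI(T)-\tr g(|G_T|)|\lesssim r$.
\end{lem}

\begin{proof}
Let $U,V$ be as in the previous proof, and let $Z=U^2-V^2$. Then
$Z^2\approx(U^2+V^2)^2$. As before, it follows that $|Z|\approx U^2+V^2$,
$Z_+\approx U^2$ and $Z_-\approx V^2$. Since $\phi(0)=0$, Proposition
\ref{holder:prop} gives
\[
\phi(U^2+V^2)\approx\phi(|Z|)=\phi(Z_+)+\phi(Z_-)\approx g(U)+\phi(V^2).
\]
Since $V^2P\approx PR_T^2$, it also gives $\phi(V^2)\approx P\phi(R_T^2)P$. As
$U^2+V^2=P+(P\G_TP)^2$, the trace with $P'=P$ in \eqref{mi:eq} equals
$\tr g(|G_T|)+O(r)$. The other trace is treated in the same way.
\end{proof}

\section{Lower bounds}\label{lower:sect}

We use the subspaces of Lemma \ref{layer:lem}, and write
$\CV_0=\CA_0\oplus\CB_0$ and $G=G_T$.

\subsection{Proof of Theorem \ref{main:thm}(1)}
We may assume that $\CE=\CE(\rho)<\infty$. Put $\chi=\mathbf 1(\Xi\le1)$ and
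$\bar\chi=I-\chi$. By \eqref{layer:eq}, \eqref{N:eq} and \eqref{energy:eq},
\begin{equation}\label{apriori:eq}
\|\chi Q\|_1\lesssim r,\qquad
\|D\bar\chi(I+\Xi)^{1/2}\|_2^2\le2\|N^{1/2}\bar\chi(I+\Xi)^{1/2}\|_2^2
\le 8\CE/T .
\end{equation}

\underline{Step 1. Reduction to a quasi-free state.}
This is the extremality argument of \cite{WGC}. Let $\sigma$ be the quasi-free
state on $\CV_0$ with covariance $Q\G_\rho Q$. The logarithms of $\sigma$ and
of $\tr_{\CA_0}\sigma$ are quadratic in the generators. Hence the relative
entropy of $\rho_0$ with respect to $\sigma$ equals
$S_{\rm vN}(\sigma)-S_{\rm vN}(\rho_0)$, and likewise for the two partial
traces. Monotonicity of the relative entropy gives
\begin{equation}\label{extr:eq}
I_{\rm c}(\rho_0)\ge S_{\rm vN}(\tr_{\CA_0}\sigma)-S_{\rm vN}(\sigma).
\end{equation}
For singular $\sigma$ this follows by mixing $\rho_0$ with the tracial state
and passing to the limit.

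\underline{Step 2. The state $\sigma$ is almost pure.}
We have $S_{\rm vN}(\sigma)=\frac12\tr\phi(M)$, where
\[
M=Q(I-\G_\rho^*\G_\rho)Q+Q\G_\rho^*(I-Q)\G_\rho Q .
\]
Writing $\G_\rho=J+D$ and using \eqref{N:eq}, we get
$M\le6QNQ+2QJ^*(I-Q)JQ$. Also, $N\le2\bar\chi N\bar\chi+4\chi$. By
\eqref{layer:eq} and \eqref{apriori:eq} it follows that, on $\CV_0$,
\[
M\le X+Y^*Y,\qquad X=12\,Q\bar\chi N\bar\chi Q,
\]
with some operator $Y$ such that $\|Y\|_1\lesssim r$.

Let $f(t)=\min_{x\ge0}(xt+e^{-x})$. This function is concave and
non-decreasing, and it equals $t\log(e/t)$ on $[0,1]$. We have
$f(t)\le2\sqrt t$. We also have $\phi(t)\le f(t)$, since $\phi(t)=\eta(p)$ with
some $p\le t$, and $\eta\le f$. By Rotfel'd's subadditivity inequality,
\[
\tr\phi(M)\le\tr f(X)+2\|Y\|_1 .
\]
For any $B\ge0$ on $\CV_0$, concavity in an eigenbasis of $B$ gives
$\tr f(X)\le\tr BX+\tr e^{-B}$. We choose
\[
B=2\bigl(Q(I+\Xi)^{-1}Q\bigr)^{-1},
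\]
the inverse being taken on $\CV_0$. Then $\|(I+\Xi)^{-1/2}QB^{1/2}\|^2\le2$, so
that $\tr BX\lesssim\CE/T$ by \eqref{apriori:eq}. The function $e^{-2/x}$ is
convex on $[0,1]$, so Jensen's trace inequality gives
\[
\tr e^{-B}\le\tr Qe^{-2(I+\Xi)}Q\le\tr QR_T^2Q\lesssim r .
\]
Thus
\begin{equation}\label{step2:eq}
S_{\rm vN}(\sigma)\lesssim r+\CE/T .
\end{equation}

\underline{Step 3. The local entropy.}
Put $G_\rho=Q_\CA\G_\rho Q_\CB$. Since $\G_\rho$ is a contraction,
$Q_\CB+(Q_\CB\G_\rho Q_\CB)^2\ge G_\rho^*G_\rho$. Hence
\begin{equation}\label{step3:eq}
S_{\rm vN}(\tr_{\CA_0}\sigma)\ge\tfrac12\tr g(|G_\rho|).
\end{equation}
Let $Z=Q_\CA D\bar\chi Q_\CB$. By \eqref{layer:eq} and \eqref{apriori:eq},
$\|G_\rho-G-Z\|_1\lesssim r$. Extend $g$ beyond $s=1$ linearly with slope one,
so that it stays convex and Lipschitz. Take a singular value decomposition
$G=\sum_js_ju_jv_j^*$, and put $W=\sum_jg'(s_j)u_jv_j^*$. By \eqref{mirsky:eq},
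Ky Fan's majorization and convexity,
\begin{align*}
\tr g(|G_\rho|)+Cr\ge\tr g(|G+Z|)
&\ge\sum_jg\bigl(|s_j+\langle u_j,Zv_j\rangle|\bigr)\\
&\ge\tr g(|G|)-|\tr W^*Z| .
\end{align*}
By \eqref{gprime:eq} we have $W^*W\le C|G|$. Therefore \eqref{weight:eq} and
\eqref{layer:eq} give
\[
\|WQ_\CB(I+\Xi)^{-1/2}\|_2^2\lesssim
\tr|G|(I+\Xi)^{-1}+\tr|G|(I-Q_\CB)\lesssim r .
\]
Together with \eqref{apriori:eq} and the Cauchy--Schwarz inequality, this
yields $|\tr W^*Z|\lesssim(r\CE/T)^{1/2}$. So
\[
\tr g(|G_\rho|)\ge\tr g(|G|)-C(r+\CE/T).
\]
Combining this with \eqref{extr:eq}, \eqref{step2:eq}, \eqref{step3:eq} and
Lemma \ref{mi:lem}, we obtain \eqref{lower:eq}. \qed

\subsection{Product vectors}
For extraction from one copy we need to control $\lambda(\psi)$ rather than
$S(\psi)$.

\begin{lem}\label{product:lem}
In the case (F) there is a contraction $G''$ with $\|G''-G_T\|_1\lesssim r$
such that for every unit product vector $\varphi\in\CF(\CA)\otimes\CF(\CB)$
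\[
\|e^{-(H-E_0)/2T}\varphi\|^2\le
\exp\bigl(Cr-\tfrac12\tr g_\infty(|G''|)\bigr).
\]
\end{lem}

\begin{proof}
First we rotate the one-particle space so that $\CV_0$ becomes invariant. The
operator $J_1=QJQ+(I-Q)J(I-Q)$ is skew-adjoint, and its two blocks have even
dimensions. Hence $J_1=J''|J_1|$, where $J''$ is orthogonal and skew-adjoint
and commutes with $Q$. By \eqref{layer:eq}, $\|J''-J\|_1\lesssim r$.

The operator $Y=(I-J''J)/2$ satisfies $YJ=J''Y$ and $\|Y-I\|_1\lesssim r$. The
spaces $\ker Y$ and $\ker Y^*$ have equal dimensions, and they are invariant
under $J$ and $J''$ respectively. So the polar part of $Y$ extends to an
orthogonal operator $O$ with
\[
OJO^*=J'',\qquad\|O-I\|_1\lesssim r .
\]
The operator $O$ is a product of plane rotations through angles $\vartheta_j$,
$\sum_j|\vartheta_j|\lesssim r$, and of at most one reflection. Thus $O$ or
$-O$ is implemented on the Fock space by a unitary $\hat O$ which is a product
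of factors $\cos(\vartheta_j/2)+\sin(\vartheta_j/2)\gamma(u)\gamma(v)$ and of
at most one factor $\gamma(u)$, with unit vectors $u,v$. By \eqref{jw:eq},
$\gamma(u)$ is a sum of two product operators whose norms add up to at most
$\sqrt2$. Therefore $\hat O\varphi$ is a sum of product vectors whose norms add
up to at most $\sqrt2\prod_j(1+|\vartheta_j|)\le e^{Cr}$. So it suffices to
prove the bound with $H-E_0$ replaced by $H''=\hat O(H-E_0)\hat O^*$.

Regard $\CV$ as a complex space by means of $J''$. Then $H''$ is the second
quantization of $K''=O|K|O^*$, the subspace $\CV_0$ is complex, and
\[
\|e^{-K''/2T}Q\|_1\le\|R_TO^*Q\|_1\lesssim r .
\]
Hence $\CV_0$ has a complex orthonormal basis $\{u_j\}$ such that the numbers
$w_j=\|e^{-K''/2T}u_j\|$ satisfy $\sum_jw_j\lesssim r$.

For a set $x$ of indices, let $\Pi_x$ be the projection onto the states in
which, among the modes $u_j$, exactly those with $j\in x$ are occupied. The
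annihilation operators satisfy $b(u)e^{-tH''}=e^{-tH''}b(e^{-tK''}u)$ and
$\|b(u)\|=\|u\|$. Consequently,
\[
\|e^{-H''/2T}\Pi_x\|\le\Bigl\|\prod_{j\in x}b(u_j)\,e^{-H''/2T}\Bigr\|
\le\prod_{j\in x}w_j .
\]
On $\CF(\CA_0)\otimes\CF(\CB_0)$ the operator $\Pi_x$ acts as the projection
onto $\psi_x=\prod_{j\in x}\gamma(u_j)\psi_\varnothing$, where
$\psi_\varnothing$ is the pure quasi-free state with covariance $J''Q$. On the
two outer factors it acts trivially. The restriction of $\varphi$ to
$\CF(\CA_0)\otimes\CF(\CB_0)$ is a product state, so
$\|\Pi_x\varphi\|^2\le\lambda(\psi_x)\le2^{|x|}\lambda(\psi_\varnothing)$.
Summing over $x$, we get
\[
\|e^{-H''/2T}\varphi\|\le\lambda(\psi_\varnothing)^{1/2}\prod_j(1+\sqrt2\,w_j)
\le e^{Cr}\lambda(\psi_\varnothing)^{1/2}.
\]
It remains to use \eqref{pure:eq} and \eqref{layer:eq}, with
$G''=Q_\CA J''Q_\CB$.
\end{proof}

\section{The trial state. Proofs of Theorems \ref{main:thm} and \ref{rank:thm}}
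\label{upper:sect}

\begin{lem}\label{trial:lem}
There is a pure quasi-free state $\psi$ with $\CE(\psi)\le rT$ whose covariance
$J'$ satisfies $PJ'(I-P)\approx G_T$.
\end{lem}

\begin{proof}
It suffices to achieve $\CE(\psi)\le CrT$. Indeed, one can then replace $T$ by
$2^{-k}T$ with a fixed $k$ and use \eqref{basic:eq}.

Fix a smooth odd function $\vartheta$ such that $\vartheta(x)=\pi/2$ for
$x\ge1$, and $\pi x/2\le\vartheta(x)\le\pi/2$ for $0\le x\le1$. Put
\[
\G=J\sin\vartheta(|K|/T),\qquad R=\cos\vartheta(|K|/T),
\]
and let $\CL$ be the range of $\mathbf 1(|K|\le T)$. On $\CL^\perp$ we have
$\G=J$ and $R=0$. On $\CL$ we have $|K|\le T|\G|$. By Condition
\ref{loc:cond},
\[
[P,R]\approx0,\qquad[P,\G]R\approx0,\qquad[P,\G]\approx[P,\G_T].
\]

We apply Lemma \ref{split:lem} on $\CL$, with $U=|PR|$ and $V=|(I-P)R|$. The
operator $U$ is compact, and $U^2+V^2=R^2$. We have $UV\approx0$ because
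$PR^2(I-P)\approx0$, and $[U^2,\G]=R[P,\G]R\approx0$. Extend the resulting
projection $\Pi$ by zero. Then $[\Pi,\G]\approx0$ and
\[
RP-\Pi R=(I-\Pi)RP-\Pi R(I-P)\approx0 .
\]
Since $[P,R]\approx0$, this implies that
\begin{equation}\label{PPi:eq}
(P-\Pi)R\approx0 .
\end{equation}

Put $\G'=\Pi\G\Pi+(I-\Pi)\G(I-\Pi)\approx\G$. This operator leaves $\Pi\CL$ and
$(I-\Pi)\CL$ invariant, and it equals $J$ on $\CL^\perp$. The first two spaces
are even-dimensional or complex. Hence $\G'=J'|\G'|$ with an orthogonal
skew-adjoint operator $J'$ that commutes with $\Pi$ and $|\G'|$ and equals $J$
on $\CL^\perp$. Let $\psi$ be the pure quasi-free state with covariance $J'$.
In the case (G) we take $J'$ complex-linear. Then the occupied orbitals have
momenta in a fixed bounded set, so the restriction of $\psi$ to $\CA$ is given
by a density matrix.

Let $M=I+\G'^2\approx R^2$ and $Z=J'(I+|\G'|)^{-1}$. Then $J'-\G'=MZ=ZM$, and
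this operator commutes with $\Pi$. By \eqref{PPi:eq},
\[
[P,J'-\G']=(P-\Pi)MZ-ZM(P-\Pi)\approx0 .
\]
Thus $[P,J']\approx[P,\G_T]$, which gives $PJ'(I-P)\approx G_T$.

To estimate the energy, apply Proposition \ref{holder:prop} to the self-adjoint
operators $i\G'$ and $i\G$ on the complexification, with the functions
$|t|^{1/2}$ and $|t|^{1/2}\sign t$. It gives $|\G'|^{1/2}\approx|\G|^{1/2}$ and
$J'|\G'|^{1/2}\approx J|\G|^{1/2}$. Hence $(J'-J)|\G|^{1/2}\approx0$. Since
$J'=J$ on $\CL^\perp$, formulas \eqref{N:eq} and \eqref{energy:eq} yield
\[
\CE(\psi)=\tfrac18\|(J'-J)|K|^{1/2}\|_2^2
\le\tfrac T8\|(J'-J)|\G|^{1/2}\|_2^2\lesssim rT .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Part (1) was proved in Section \ref{lower:sect}. Part (2) follows from Lemmas
\ref{trial:lem} and \ref{mi:lem}, together with \eqref{pure:eq} and
\eqref{mirsky:eq}. The last assertion follows from these two parts, since
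$I_{\rm c}(\rho_0)\le S(\psi)$ for a pure state $\rho=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank:thm}]
We use rational approximation, as is customary for Hankel operators, see
\cite{Pe}. On the complexification the operators in Condition
\ref{loc:cond}(1) equal $F(iK/T)$ up to a unimodular factor. A Schwartz
function becomes a smooth function on the unit circle under the Cayley
transform. Therefore
\[
F(iK/T)=\sum_{k\in\mathbb Z}c_kZ^k,\qquad Z=(iK/T-i)(iK/T+i)^{-1},
\]
where the coefficients $c_k$ depend only on $F$ and decay faster than any
power. The operator $Z$ is unitary, and $\rank[P,Z]\le\rank[P,K]=2r$. Hence
$\rank[P,Z^k]\le2|k|r$, and
\[
\|[P,F(iK/T)]\|_q^q\le2r\sum_k|k|\,|c_k|^q .
\]
This proves (1). If $T\ge\|K\|/2$, then the spectrum of $iK/T$ lies in
$[-2,2]$, where $\tanh(x/2)$ agrees with a fixed odd Schwartz function. This
proves (2).
\end{proof}

\section{Proof of Theorem \ref{chain:thm}}\label{chain:sect}

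\subsection{Singular values}
Introduce the Jordan--Wigner generators
$\gamma_{2j-1}=\sigma^z_1\cdots\sigma^z_{j-1}\sigma^x_j$ and
$\gamma_{2j}=\sigma^z_1\cdots\sigma^z_{j-1}\sigma^y_j$. They have the form
\eqref{jw:eq}, so the entanglement of the spins is the one studied above. We
have
\[
\sigma^z_j=-i\gamma_{2j-1}\gamma_{2j},\quad
\sigma^x_j\sigma^x_{j+1}=-i\gamma_{2j}\gamma_{2j+1},\quad
\sigma^y_j\sigma^y_{j+1}=i\gamma_{2j-1}\gamma_{2j+2}.
\]
Let $A$ be the adjacency matrix of the path $\{1,\dots,2n\}$, cut in the
middle. Up to conjugation by a diagonal unitary, $iK/2$ is the direct sum of
$2c$ copies of $A$. Here $n=2L$ for the Ising chain and $n=L$ for the XX chain.
In particular, $r=2c$ and $K$ is invertible. Put $G_0=PJ(I-P)$.

Define a measure $\nu$ on $(0,1]$ by
\[
\nu(f)=\frac c\pi\int_\R f(\sech\pi\xi)\,d\xi .
\]
Elementary integration gives $\nu(g)=c/6$ and $\nu(g_\infty)=c/12$.

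\begin{lem}\label{hankel:lem}
Let $f=g$, or let $f$ be a polynomial with $f(0)=0$. Then, uniformly in $L$ and
$0\le T\le1$,
\[
\tfrac12\tr f(|G_T|)=\nu(f)\log\min\{L,T^{-1}\}+O(1).
\]
\end{lem}

\begin{proof}
Let $\beta=1/T$. It suffices to study one block $P\tanh(\beta A)(I-P)$. By
\eqref{mirsky:eq}, applied to a Lipschitz extension of $f|_{[0,1]}$, we may
neglect operators of trace norm $O(1)$. The eigenvalues of $A$ are
$2\cos(\pi j/(2n+1))$, so $\|\tanh\beta A-\tanh nA\|_1\lesssim1$ for
$n\le\beta\le\infty$. Thus we may assume that $1\le\beta\le n$.

\underline{Step 1. The kernel.}
On the infinite path the kernel of $\tanh\beta A$ is $k(x-y)$, where $k(x)$ are
the Fourier coefficients of $\tanh(2\beta\cos\xi)$. Use the partial fraction
expansion of $\tanh$ and the identity
\[
\frac{\sin\xi}{\sin^2\xi+\sinh^2\tau}
=\frac2{\cosh\tau}\sum_{x>0\ \rm odd}e^{-x\tau}\sin x\xi .
\]
They give $k(x)=\sin(\pi|x|/2)\,\kappa(|x|)$ for $x\ne0$, where
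\begin{equation}\label{kappa:eq}
\kappa(x)=\frac1\beta\sum_{l\ge0}\frac{e^{-x\tau_l}}{\cosh\tau_l},\qquad
\sinh\tau_l=\frac{\pi(l+1/2)}{2\beta}.
\end{equation}
We have $\tau_l\asymp(l+1)/\beta$ if $\tau_l\le1$, and
$\beta^{-1}\sum_{\tau_l>1}e^{-\tau_l}/\cosh\tau_l\lesssim1$. Hence
$\kappa(x)\lesssim\beta^{-1}e^{-c_1x/\beta}$ for $x\ge\beta$, with some
$c_1>0$.

By the method of images, the kernel on the finite path is
\[
\sum_{p\in\mathbb Z}\bigl[k(x-y+p(4n+2))-k(x+y+p(4n+2))\bigr].
\]
Let $x\le n<y$. In every term except $k(x-y)$ the argument has constant sign
and modulus at least $n\max\{1,|p|\}$. Each exponential in \eqref{kappa:eq}
gives a matrix of rank one, and the sine factor is the average of two matrices
of rank one with unimodular entries. So such a term has trace norm at most
$n\kappa(n\max\{1,|p|\})$. The sum of these bounds is $O(1)$.

\underline{Step 2. Reduction to a Carleman operator.}
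Separating even and odd sites and changing the signs of basis vectors, we turn
the remaining block $k(x-y)$ into the direct sum of two Hankel matrices
$\kappa(2a+2b+\epsilon)$, $\epsilon=1,3$. Their indices start at zero, and
their sizes are at least $(n-1)/2$. They are truncations of
\[
\frac1\beta\sum_{l\ge0}\frac{e^{-\epsilon\tau_l}}{\cosh\tau_l}\,
v_{\tau_l}v_{\tau_l}^*,\qquad v_\tau=(e^{-2a\tau})_{a\ge0}.
\]
The terms with $\tau_l>1$ have total trace $O(1)$. For $\tau\le2$ we have
$\|v_\tau\|^2\lesssim\tau^{-1}$ and
$\|\partial_\tau(v_\tau v_\tau^*)\|_1\lesssim\tau^{-2}$. Hence removing the
truncation from the other terms costs
$\lesssim\beta^{-1}\sum_{\tau_l\le1}\tau_l^{-1}e^{-n\tau_l}\lesssim1$.
Replacing their sum by the integral in the variable $\sinh\tau$ costs
$\lesssim\sum_l(l+1)^{-2}$. Replacing $e^{-\epsilon\tau}$ by $1$ and adjusting
the limits of integration also costs $O(1)$. We arrive at the operator
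\[
\frac2\pi\int_{1/\beta}^1v_\tau v_\tau^*\,d\tau .
\]
It has the same non-zero eigenvalues as the operator on $L^2(1/\beta,1)$ with
the kernel $\frac2\pi(1-e^{-2(\tau+\tau')})^{-1}$. This kernel differs from
$\pi^{-1}(\tau+\tau')^{-1}$ by a fixed smooth kernel on $[0,1]^2$, which
defines a trace class operator.

\underline{Step 3. The trace.}
We finish by the classical passage to a Wiener--Hopf operator, cf.\ \cite{Wi}.
The substitution $\tau=e^{-t}$ turns the last operator into $\chi W\chi$. Here
$\chi$ is the indicator of $(0,\log\beta)$, and $W$ is the convolution with
$(2\pi\cosh(t/2))^{-1}$, whose symbol is $\sech\pi\xi$.

The operator $\chi W(I-\chi)$ is a sum of two pieces. By the same substitution,
each of them is equivalent to a restriction of the operator with the smooth
kernel $\pi^{-1}(1+\tau\tau')^{-1}$ on $[0,1]^2$. So
$\|\chi W(I-\chi)\|_{1/3}\lesssim1$, and Proposition \ref{holder:prop} gives
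\[
\tr f(\chi W\chi)=\tr\chi f(W)\chi+O(1)
=\frac{\log\beta}{2\pi}\int_\R f(\sech\pi\xi)\,d\xi+O(1).
\]
The operator $G_T$ contains $4c$ such Hankel blocks, and the lemma follows.
\end{proof}

By Lemmas \ref{hankel:lem} and \ref{mi:lem} and by \eqref{pure:eq},
\begin{equation}\label{chainmi:eq}
\tfrac12\CI(T)=\tfrac c6\log\min\{L,T^{-1}\}+O(1),\qquad
S_0=\tfrac c6\log L+O(1),
\end{equation}
for $0<T\le1$. Part (1) of Theorem \ref{chain:thm} now follows from Theorem
\ref{rank:thm}.

\subsection{Many copies: proof of part (2)}
Put $T=L^{-1}e^{6(m-m_0)/c}$. If $m_0$ is large and $m_0\le m\le S_0$, then
$L^{-1}\le T\le1$, and $\frac12\CI(T)=S_0-m+m_0+O(1)$ by \eqref{chainmi:eq}.

Consider the output of a protocol acting on $n$ copies. Restrict it to the
registers and to the subsystems $\CA_0,\CB_0$ of all the copies. The coherent
information of this restriction is at most its entanglement of formation. The
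latter is at most $nS_0$, since it does not increase under LOCC, see
\cite{BDSW}. On the other hand, by strong subadditivity the coherent
information is at least the sum of the coherent informations of the registers
and of the individual copies. The registers contribute $nm-o(n)$ by Fannes'
inequality. Applying \eqref{lower:eq} to each copy and letting $n\to\infty$, we
get
\[
S_0\ge m+\tfrac12\CI(T)-C\bigl(r+\Delta_\infty(m)/T\bigr).
\]
For a large absolute constant $m_0$ this gives $\Delta_\infty(m)\gtrsim T$,
which is the required lower bound.

For the upper bound put $\e=C_1L^{-1}e^{6m/c}$ with a large constant $C_1$. If
$\e\le1$, then by part (1) there is a pure state $\psi$ with $\CE(\psi)\le\e$
and $S(\psi)\le S_0-m$. If $\e>1$, let $\psi$ be a product of ground states of
the two halves, so that $\CE(\psi)\lesssim1$ and $S(\psi)=0$. By entanglement
concentration and dilution \cite{BBPS}, LOCC converts $\psi_0^{\otimes n}$,
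with an error $o(1)$, into $\psi^{\otimes n}$ together with a maximally
entangled state of rank $e^{nm-o(n)}$. Since $H$ is bounded, the energy per
copy tends to $\CE(\psi)\lesssim\e$. \qed

\subsection{One copy: proof of part (3)}
\underline{Lower bound.}
The function $g_\infty(s)/s$ is continuous on $[0,1]$, and the measure
$s\,d\nu(s)$ is finite. So $g_\infty$ can be bounded from above and from below
by polynomials $f$ with $f(0)=0$ and with $\nu(f)$ arbitrarily close to $c/12$.
Lemma \ref{hankel:lem} and \eqref{pure:eq} therefore give
$\lambda(\psi_0)=L^{-c/12+o(1)}$.

Fix $a\in(0,c/12)$. In this part of the proof the constants may depend on $a$.
By the same approximation, Lemma \ref{product:lem} and \eqref{mirsky:eq}, every
unit product vector $\varphi$ satisfies
\[
\|\mathbf 1(H-E_0\le T)\varphi\|^2\lesssim T^a,\qquad T\ge L^{-1}.
\]
For $T>1$ this bound is trivial. Let $\psi$ be any unit vector, and put
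$T=\CE(\psi)+L^{-1}$. By Markov's inequality,
$\|\mathbf 1(H-E_0>2^kT)\psi\|^2\le2^{-k}$. A dyadic decomposition in energy
gives $|\langle\varphi,\psi\rangle|\lesssim\sum_{k\ge0}(2^kT)^{a/2}2^{-k/2}$.
Since $a<1$, we conclude that
\begin{equation}\label{lambda:eq}
\lambda(\psi)\lesssim\bigl(\CE(\psi)+L^{-1}\bigr)^a .
\end{equation}

Now take an exact protocol and refine it by measuring everything that is
discarded. With probability $p_j$ it leaves the chain in a pure state $\psi_j$,
and the registers are maximally entangled in every branch. The quantity
$\lambda$ does not decrease on average under LOCC, see \cite{Vi}. Hence
$\lambda(\psi_0)\le e^{-m}\sum_jp_j\lambda(\psi_j)$. By \eqref{lambda:eq} and
concavity,
\[
\bigl(\Delta_1(m)+L^{-1}\bigr)^a\gtrsim e^m\lambda(\psi_0)
=L^{(\theta-1)c/12+o(1)} .
\]
Since $\theta>0$ and $a$ is arbitrarily close to $c/12$, it follows that
$\Delta_1(m)\ge L^{\theta-1-o(1)}$.

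\underline{Upper bound.}
Fix $\theta'\in(\theta,1)$ and $\delta>0$ with
$3\delta<(\theta'-\theta)c/12$. Let $\psi$ be the state of Lemma
\ref{trial:lem} for $T=L^{\theta'-1}$. Up to local isometries,
$\psi_0=\bigotimes_j\omega(s_j)$ and $\psi=\bigotimes_j\omega(s_j')$.

By Lemma \ref{hankel:lem} and \eqref{mirsky:eq}, the measures
$(\log L)^{-1}\sum_js_j\delta_{s_j}$ and
$(\log L)^{-1}\sum_js_j'\delta_{s_j'}$ converge weakly to $s\,d\nu$ and
$(1-\theta')s\,d\nu$. So for any interval $\mathsf I\subset(0,1]$ separated
from zero,
\begin{equation}\label{count:eq}
\frac{\#\{s_j\in\mathsf I\}}{\log L}\to\nu(\mathsf I),\qquad
\frac{\#\{s_j'\in\mathsf I\}}{\log L}\to(1-\theta')\nu(\mathsf I).
\end{equation}

We first truncate the weakly entangled factors of $\psi$. Let $\lambda_i$ be
the decreasingly ordered eigenvalues of the reduced density matrix of
$\bigotimes_{s_j'<s_*}\omega(s_j')$. By Lemma \ref{trial:lem} and
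\eqref{weight:eq}, $\sum_j(s_j')^q\le C_q\log L$. Hence
\[
\sum_i\lambda_i^q\le\exp\Bigl(\sum_{s_j'<s_*}(s_j')^{2q}\Bigr)
\le L^{C_qs_*^q}\le L^{\delta/2},
\]
if $s_*$ is small enough in terms of $q$ and $\delta$. It follows that
\[
\sum_{i>L^\delta}\lambda_i\le L^{\delta/2}L^{-\delta(1-q)/2q}\le L^{-4},
\]
if $q$ is small enough in terms of $\delta$. Discard these terms of the Schmidt
decomposition and normalize. This changes $\psi$ into a state $\tilde\psi$ with
$\|\tilde\psi-\psi\|\lesssim L^{-2}$. Since $\|H\|\lesssim L$, we have
$\CE(\tilde\psi)\lesssim T$.

Divide $[s_*,1]$, from right to left, into intervals
$\mathsf I_1,\dots,\mathsf I_k$ of equal $\nu$-measure, not exceeding $\delta$.
By Nielsen's theorem \cite{Ni}, LOCC converts $\omega(s)$ exactly into
$\omega(s')$ whenever $s'\le s$. In view of \eqref{count:eq}, for large $L$ and
$1\le l<k$ we can make all the factors of $\psi$ with
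$s_j'\in\mathsf I_{l+1}$ out of factors of $\psi_0$ with $s_j\in\mathsf I_l$.
At least $(\theta'\nu(\mathsf I_l)-o(1))\log L$ factors of $\psi_0$ remain
unused in each $\mathsf I_l$.

If $s_*$ is small and $k$ is large, then the sum of $g_\infty(s_j)$ over the
unused factors is at least $(\theta'c/12-\delta)\log L$. By Nielsen's theorem
again, these factors can be converted exactly into a maximally entangled state
of any rank up to $L^{\theta'c/12-\delta}$. A tensor factor of rank at most
$L^{2\delta+o(1)}$ suffices to make the remaining parts of $\tilde\psi$, namely
the factors with $s_j'\in\mathsf I_1$ and the truncated state. By the choice of
$\delta$, a factor of rank $e^m$ can be kept for the registers. Thus
$\Delta_1(m)\lesssim L^{\theta'-1}$ for large $L$. Letting
$\theta'\downarrow\theta$ completes the proof. \qed

\section{Proof of Theorem \ref{gas:thm}}\label{gas:sect}

Let $a_T=(1+e^{(h-\mu)/T})^{-1}$ be the Fermi symbol, so that
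$\G_T=i\op(1-2a_T)$. Fix $q\in(0,1]$ and $p>d/q$. For $0<T\le1$ put
\[
\varrho(\xi)=\operatorname{dist}(\xi,\partial\Omega),\qquad
\tau_T=\tfrac12\bigl(T+\min\{\varrho,1\}\bigr),\qquad
v_T=(1+\varrho/T)^{-p}.
\]
We need three known results, which we state after rescaling by $\alpha$. They
are \cite[Lemma 3.4]{LSS17}, \cite[Corollary 6.5]{Sob17} and
\cite[Theorem 3.3]{Sob17} respectively.

\begin{prop}\label{wh:prop}
Let $\Lambda$ and $h$ be as in Section \ref{appl:sect}.
\begin{enumerate}
\item Let $\tau$ and $v$ be positive continuous functions, with $v\le1$.
Suppose that $\tau$ has Lipschitz constant at most $1/2$, that
$\alpha\inf\tau\gtrsim1$, and that $v(\xi')\asymp v(\xi)$ for
$|\xi'-\xi|<\tau(\xi)$. If $|\nabla^kb|\le C_k\tau^{-k}v$ for all $k\ge0$, then
\[
\|P\op(b)(I-P)\|_q^q\lesssim\alpha^{d-1}\int v^q\tau^{-1}\,d\xi .
\]
\item Let $\alpha T\le1$. If $|a-\mathbf 1_\Omega|\lesssim v_T$ and
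$|\nabla^ka|\le C_k\tau_T^{-k}v_T$ for all $k\ge1$, then
$\|P\op(a-\mathbf 1_\Omega)\|_q^q\lesssim\alpha^{d-1}$.
\item If $\alpha\to\infty$ and $T\to0$, then
$\CI(T)=(2w+o(1))\,\alpha^{d-1}\log\min\{\alpha,T^{-1}\}$.
\end{enumerate}
\end{prop}

We check Condition \ref{loc:cond} with $r=\alpha^{d-1}$ and $T_1=1$. Up to a
factor $i$, the operators in its first part equal $\op(b)$ with
$b=F((h-\mu)/T)$. We have $|h-\mu|\asymp\varrho$ on bounded sets, and
$h-\mu\gtrsim|\xi|^{\beta_1}$ at infinity. Since $F$ is a Schwartz function and
the derivatives of $h$ grow at most polynomially, the chain rule gives
\[
|\nabla^kb|\le C_k\tau_T^{-k}v_T,\qquad k\ge0 .
\]
For the same reason $a_T$ satisfies the assumptions on $a$ in Proposition
\ref{wh:prop}(2).

Suppose that $\alpha T\ge1$. For $|\xi'-\xi|<\tau_T(\xi)$ we have
$T+\varrho(\xi')\asymp T+\varrho(\xi)$. So Proposition \ref{wh:prop}(1) applies
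with $\tau=\tau_T$ and $v=v_T$. Since $\partial\Omega$ is a compact smooth
surface and $pq>d$,
\[
\int v_T^q\tau_T^{-1}\,d\xi\le\frac2T\int(1+\varrho/T)^{-pq}\,d\xi\lesssim1 .
\]
If $\alpha T\le1$, apply Proposition \ref{wh:prop}(2) to $a_T+b$ and to $a_T$,
and subtract. In both cases $\|[P,\op(b)]\|_q^q\lesssim\alpha^{d-1}$, which is
Condition \ref{loc:cond}(1).

For $1/2\le T\le1$, apply Proposition \ref{wh:prop}(1) to $b=a_T$, with
$\tau=1/2$ and $v=(1+|\xi|)^{-p}$. This gives Condition \ref{loc:cond}(2).

The first formula of Theorem \ref{gas:thm} is now Theorem \ref{main:thm} with
$T=\e\alpha^{1-d}$. The second one follows from it and from Proposition
\ref{wh:prop}(3). \qed

\end{document}
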